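# A proof of the time-averaged ordering of the first seven vorticity moments of the 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In four numerical simulations, Donzis et al. (2013) found that the rescaled vorticity moments $D_m$ decrease with $m$ for $m=1,\dots,9$, although no analytical reason for this was known. We prove that the Navier–Stokes equations force this ordering on the time averages of the first seven moments. Under a smooth steady force of fixed shape and large Grashof number, every periodic Leray–Hopf solution satisfies $\langle D_1\rangle>\langle D_2\rangle>\dots>\langle D_7\rangle$ on every window of at least one turnover time. Neither regularity nor depletion of the nonlinearity is assumed. Up to lower-order terms, no later step raises the average by as much as $0.5\%$, and $\langle D_n\rangle\le0.06\langle D_1\rangle$ for all $2\le n\le\infty$. We also show that the ordering cannot continue indefinitely: for a smooth flow whose vorticity maximum is attained on a null set, it is reversed at all large $m$.

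## I. Introduction

### A. Background

High moments of the vorticity $\omega=\operatorname{curl}u$ measure the intermittency of solutions of
$$\partial_tu+u\cdot\nabla u=\nu\Delta u-\nabla P+f,\qquad \operatorname{div}u=0, \tag{1}$$
on a periodic box $\mathcal V=[0,L]^3$. We choose units with $L=\nu=1$. The moments and their rescalings are then
$$J_m=\int_{\mathcal V}|\omega|^{2m}dV,\qquad \Omega_m=J_m^{1/2m},\qquad D_m=\Omega_m^{\alpha_m},\qquad \alpha_m=\frac{2m}{4m-3},$$
with $D_\infty=\|\omega\|_\infty^{1/2}$. Building on Foias, Guillopé and Temam (1981), Gibbon (2011) bounded the long-time average of each $D_m$ by a multiple of $Re^3$. The $\Omega_m$ increase with $m$ and the $\alpha_m$ decrease, so the definition imposes no order on the $D_m$.

Donzis et al. (2013) nevertheless observed $D_{m+1}<D_m$ in all their data, which extend to $m=9$ in three simulations and to $m=6$ in the largest. The curves cluster as $m$ grows, and $D_1$ lies far above the others. The authors pointed out that existing analysis did not predict the ordering.

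The closest analytical result is the inequality of Gibbon (2012) for smooth unforced solutions,
$$\dot D_m\le D_m^3\Big\{-\varpi_{1,m}\Big(\frac{D_{m+1}}{D_m}\Big)^{\rho_m}+\varpi_{2,m}\Big\},\qquad \rho_m=\tfrac23m(4m+1), \tag{2}$$
together with its time-integrated forms. It shows that $D_m$ decays when $D_{m+1}/D_m$ exceeds a threshold. That threshold contains unevaluated Sobolev and Calderón–Zygmund constants, and it yields an ordering only if it is below one. Gibbon et al. (2014) took the observed separation of the moments as a hypothesis and derived its consequences for regularity. Later estimates for weak solutions (Gibbon 2019, Gibbon and Vincenzi 2026) bound each moment separately, with unspecified constants.

This leaves three questions.

1. Is the ordering a consequence of (1)?
2. Can it be lost at higher Reynolds number, for other initial data, or after a singularity?
3. Does it extend to all $m$?

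### B. The solutions considered

The force is smooth and divergence-free, and $u$ and $f$ have zero mean. A Leray–Hopf solution is a weakly continuous weak solution, locally in $L^\infty_tL^2_x\cap L^2_tH^1_x$, that obeys the energy inequality from time zero and from almost every later time.

We use Leray's structure theorem, which follows from local existence in $H^1$ and weak–strong uniqueness (see Robinson, Rodrigo and Sadowski 2016). It states that $u$ is smooth on an open set of times $\mathcal R$ of full measure, and that $\Omega_1(t)\to\infty$ as $t$ increases to any finite right endpoint of a component of $\mathcal R$.

For a bounded time interval $I$, let $\langle\cdot\rangle_I$ denote the average over $I$, and put
$$G=\sup_{t\in I}\|\operatorname{curl}f\|_\infty,\qquad K_m=1+|I|^{-1/2}+G^{2m/(8m-3)}.$$
The index $m$ is a positive integer and $p=2m$. Constants $c,C$ are positive and absolute, and $C_\varepsilon$ depends only on $\varepsilon$. None of them depends on $m$.

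### C. A summary of results

Define the factors $\kappa_m$ as follows.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|---|---|
| $\kappa_m$ | 0.06 | 0.86 | 0.951 | 0.983 | 0.995 | 0.99995 | $(m^2/30)^{1/\rho_m}$ |

We check in §IV that
$$\sup_m\kappa_m<1.005,\qquad \prod_{k\ge7}\kappa_k<1.15,\qquad \prod_{k\ge m}\kappa_k=1+O\Big(\frac{\ln m}{m}\Big). \tag{3}$$

**Theorem 1.** *For every Leray–Hopf solution, every interval $I$, and all $1\le m<n\le\infty$,*
$$\langle D_n\rangle_I\le\Big(\prod_{m\le k<n}\kappa_k\Big)\langle D_m\rangle_I+CK_m. \tag{4}$$

The remainder is independent of the initial data. The product is at most $0.06$ when $m=1$ and at most $0.92$ when $m=2$, for every $n$.

**Theorem 2.** *The strict ordering*
$$\langle D_1\rangle_I>\langle D_2\rangle_I>\dots>\langle D_7\rangle_I \tag{5}$$
*holds for every Leray–Hopf solution in each of the following cases.*

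*(a) The flow is forced or decaying, and $\langle D_7\rangle_I\ge C_*K_1$, where $C_*$ is an absolute constant.*

*(b) The force is $f=Gr\,F(x)$ with $\|F\|_2=1$, the Grashof number $Gr$ exceeds a constant depending only on $F$, and $|I|\ge Gr^{-1/2}$.*

*In case (b), for each fixed $m$, $K_m/\langle D_m\rangle_I\to0$ as $Gr\to\infty$, uniformly in the solution and in $I$.*

In dimensional units, $Gr^{-1/2}$ is the turnover time $(L/f_{rms})^{1/2}$. Thus the first seven averages cannot cross over however strongly the flow is driven.

**Theorem 3.** *Let $u$ be smooth on $\mathcal V\times I$, with $I$ compact. Suppose that, for a set of times of positive measure, $|\omega(\cdot,t)|$ attains its maximum only on a set of zero volume. Then $\langle D_{m+1}\rangle_I>\langle D_m\rangle_I$ for all sufficiently large $m$.*

The main step, in §III, is a bound on vortex stretching that keeps the viscous dissipation of the vorticity direction. This term is discarded in the derivation of (2). Keeping it lets us replace the Calderón–Zygmund constant by elementary integrals over the sphere, which are small enough to put the threshold below one for $m\le6$.

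## II. The first estimate: dissipation and the ratio of moments

Fix a time in $\mathcal R$ at which $\omega\not\equiv0$. Let $S$ be the strain matrix. Let $\xi=\omega/|\omega|$, extended by a fixed unit vector where $\omega=0$. Put $g=|\omega|^m/J_m^{1/2}$, so that $\int g^2=1$, and define
$$E=\int|\nabla g|^2,\qquad X=\int_{\omega\ne0} g^2|\nabla\xi|^2,\qquad \Pi=\int g^2\,\xi\cdot S\xi .$$
Multiply the vorticity equation by $|\omega|^{p-2}\omega$ and use $|\nabla\omega|^2=|\nabla|\omega||^2+|\omega|^2|\nabla\xi|^2$. This gives the classical balance
$$\frac1p\dot J_m\le J_m\,(\Pi-X-c_mE)+GJ_m^{1-1/p},\qquad c_m=\frac{4(p-1)}{p^2}. \tag{6}$$

**Lemma 1.** *Define the increasing sequence*
$$\Lambda_m=\frac{3\pi e}{2}\Big(\frac{2m-1}{2m+2}\Big)^{1/3}\exp\Big(-\frac5{12m(m+1)}\Big).$$
*For every $\varepsilon>0$,*
$$D_m^2\Big(\frac{D_{m+1}}{D_m}\Big)^{\rho_m}=\Big(\frac{J_{m+1}}{J_m^{1+2/p}}\Big)^{p/3}\le\frac{(1+\varepsilon)E+C_\varepsilon}{\Lambda_m}. \tag{7}$$

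*Proof.* The equality follows from $J_m=D_m^{4m-3}$, and the middle expression equals $(\int g^r)^{2m/3}$ with $r=2+2/m$.

We first work on $\mathbb R^3$, following Nasibov (1990). Let $\|v\|_2=1$ and $n=m+1$, so that $r=2n/(n-1)$ and $r'=2n/(n+1)$. With Fourier kernel $e^{-2\pi ik\cdot x}$, the sharp Hausdorff–Young inequality (Beckner 1975) reads
$$\|v\|_r\le\big(r'^{\,1/r'}r^{-1/r}\big)^{3/2}\|\hat v\|_{r'}.$$
For $z>0$, Hölder's inequality gives
$$\|\hat v\|_{r'}^{2n}\le(z+\|\nabla v\|_2^2)^n\int\frac{dk}{(z+4\pi^2|k|^2)^{n}}=(z+\|\nabla v\|_2^2)^n\,\frac{z^{3/2-n}\,\Gamma(n-\frac32)}{(4\pi)^{3/2}\,\Gamma(n)}.$$
Taking $z=(\frac23n-1)\|\nabla v\|_2^2$, we obtain $N_m(\int|v|^r)^{2m/3}\le\|\nabla v\|_2^2$, where
$$N_m=\frac{3\pi}2\,\frac{(n+1)^{n+1}}{n^2(n-1)^{n-1}}\left[\frac{\Gamma(n)\,(n-\frac32)^{n-3/2}}{\Gamma(n-\frac32)\,n^n}\right]^{2/3}.$$

The logarithm of the middle factor is
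$$2-\sum_{k\ge1}\frac{n^{-2k}}{k(2k+1)}\ge2-\frac1{3m(m+2)}.$$
Stirling's formula has the form $\Gamma(x)=\sqrt{2\pi/x}\,x^xe^{-x+R(x)}$ with $0<-R'(x)<1/(12x^2)$. The last factor of $N_m$ is therefore at least
$$e^{-1}\Big(\frac{2m-1}{2m+2}\Big)^{1/3}\exp\Big(-\frac1{6(m+1)(2m-1)}\Big).$$
Since $\frac1{3m(m+2)}+\frac1{6(m+1)(2m-1)}\le\frac5{12m(m+1)}$, we have $N_m\ge\Lambda_m$.

To pass to the box, choose a compactly supported Lipschitz function $0\le\chi\le1$ with $\sum_{k\in\mathbb Z^3}\chi^2(x+k)=1$. By making the set $\{0<\chi<1\}$ thin, we can arrange that $\exp(-\frac23\int\chi^2\ln\chi^2)\le1+\varepsilon$. For every $y$, the function $v_y=g\,\chi(\cdot-y)$ satisfies $\|v_y\|_2=1$ and $\|\nabla v_y\|_2^2\le E+C_\varepsilon$, because the cross terms sum to zero. Jensen's inequality for the probability density $\chi^2$ gives
$$\int_{\mathcal V}dy\int_{\mathbb R^3}v_y^r=\int_{\mathcal V}g^r\int_{\mathbb R^3}\chi^r\ge\exp\Big(\frac1m\int\chi^2\ln\chi^2\Big)\int_{\mathcal V}g^r .$$
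Applying the inequality on $\mathbb R^3$ to each $v_y$ proves (7). ∎

## III. The second and third estimates: vorticity direction and stretching

### A. The direction of vorticity

For $h>0$ and a unit vector $\sigma$, set
$$s=|\xi(x)\times\xi(x+h\sigma)|,\qquad j=3\,|\sigma\cdot\xi(x)|\,|\sigma\times\xi(x)|.$$
Let $\mathcal M_h$ denote the average in which $x$ has density $g^2$ and $\sigma$ is uniform on the sphere. Then $|\sigma\cdot\xi|$ is uniform on $[0,1]$, so
$$j\le\tfrac32,\qquad \mathcal M_hj=1,\qquad \mathcal M_hj^2=\tfrac65,\qquad \mathcal M_hj^4=\tfrac{72}{35}. \tag{8}$$

If $\xi$ turns where $g$ is large, this contributes to $X$. If $g$ drops before $\xi$ turns, this contributes to $E$. The next lemma covers both possibilities.

**Lemma 2.** *For all $h,\beta>0$,*
$$\mathcal M_h\min(1,\beta^2s^2)\le\frac{h^2}6\Big(E+\frac{\pi^2\beta^2}4X\Big). \tag{9}$$

*Proof.* Restrict $g$ and $\xi$ to the segment $x+\tau h\sigma$, $0\le\tau\le1$. Let $g_0,g_1$ be the end values of $g$, and put
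$$Q=\int_0^1\Big(g'^2+\frac{\pi^2\beta^2}4g^2|\xi'|^2\Big)d\tau .$$
We claim that $Q\ge(g_0^2+g_1^2)\min(1,\beta^2s^2)$. If $\omega$ vanishes somewhere on the segment, then $Q\ge(g_0+g_1)^2$, which suffices.

Otherwise let $\vartheta(\tau)=\int_0^\tau|\xi'|$ and $\phi(\tau)=\frac\pi2\min(1,\beta\vartheta(\tau))$. The squared speed of the plane curve $ge^{i\phi}$ is at most the integrand of $Q$. Hence
$$Q\ge g_0^2+g_1^2-2g_0g_1\cos\phi(1)\ge(g_0^2+g_1^2)\big(1-\cos\phi(1)\big).$$
The claim follows because $1-\cos\phi\ge(2\phi/\pi)^2$ on $[0,\pi/2]$ and $\vartheta(1)\ge s$.

Integrate the claim over $x$ and average over $\sigma$. The left side becomes $\frac13h^2(E+\frac14\pi^2\beta^2X)$. The substitution $(x,\sigma)\mapsto(x+h\sigma,-\sigma)$ shows that the two terms on the right contribute equally. ∎

### B. Vortex stretching

**Lemma 3.** *Let*
$$(b_1,\dots,b_6)=\big(\tfrac1{1944},\ 1.4,\ 2.84,\ 4.89,\ 7.87,\ 11.64\big),\qquad b_m=0.39\,m^2\quad(m\ge7).$$
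*There are numbers $a_m>0$ with $a_mb_m\ge c\,m$ such that*
$$\Pi-X-c_mE\le-a_m\big(E-b_mD_m^2\big)+C\Omega_m. \tag{10}$$

*Proof.* **The case $m=1$.** This is the usual enstrophy estimate with its constants kept. Since $S$ is traceless, $\xi\cdot S\xi\le\sqrt{2/3}\,|S|$. Also $\|S\|_2^2=D_1/2$. Because $\Lambda_1>6$, Lemma 1 gives $\|g\|_4^{8/3}\le E/6+C$. Therefore
$$\Pi\le(D_1/3)^{1/2}\|g\|_4^2\le(b_1D_1^2)^{1/4}E^{3/4}+C\Omega_1\le\tfrac34E+\tfrac14b_1D_1^2+C\Omega_1 .$$
This proves (10) with $a_1=\frac14$.

**The kernel.** For $m\ge2$ we use the geometric form of the Biot–Savart law (Constantin and Fefferman 1993, Constantin 1994). On $\mathbb R^3$, with $\hat y=y/|y|$, it reads
$$\xi\cdot S\xi\,(x)=\frac3{4\pi}\,\mathrm{p.v.}\!\int(\hat y\cdot\xi(x))\,\det\big(\hat y,\omega(x+y),\xi(x)\big)\frac{dy}{|y|^3}.$$
The periodic Green function differs from $1/(4\pi|y|)$ by a smooth function on $[-\frac12,\frac12]^3$. So the same formula holds on the box, with the integral restricted to $|y|<\frac12$ and an error of at most $C\|\omega\|_1\le C\Omega_m$.

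The vector $\omega(x+y)\times\xi(x)$ is perpendicular to $\xi(x)$. The modulus of the determinant is thus at most $|\hat y\times\xi(x)|\,s\,|\omega(x+y)|$, where $y=h\sigma$. Consequently $\Pi\le\Pi_0+C\Omega_m$, with
$$\Pi_0=\frac1{4\pi}\int_{\mathcal V}\int_{|y|<1/2}g^2(x)\,j\,s\,|\omega(x+y)|\,\frac{dy\,dx}{|y|^3}. \tag{11}$$

**The case $m=2$.** Put $W=E+\pi^2X/4$. Apply Hölder's inequality twice, and then (8) and (9) with $\beta=1$:
$$\begin{aligned}
\Pi_0&\le(4\pi)^{-1/4}\,\Omega_2\Big(\int_0^\infty\mathcal M_h\big[(js)^{4/3}\big]\frac{dh}{h^2}\Big)^{3/4}\\
&\le\Big(\frac{72}{140\pi}\Big)^{1/4}\Omega_2\Big(\int_0^\infty\min\Big(1,\frac{h^2W}6\Big)^{2/3}\frac{dh}{h^2}\Big)^{3/4}.
\end{aligned}$$
The last integral equals $4(W/6)^{1/2}$. Since $\Omega_2=D_2^{5/4}$,
$$\Pi_0\le1.8\,D_2^{5/4}(W/6)^{3/8}\le\tfrac34W^{3/8}(b_2D_2^2)^{5/8}\le\tfrac9{32}W+\tfrac{15}{32}b_2D_2^2 .$$
As $9\pi^2/128<1$ and $c_2=\frac34$, this proves (10) with $a_2=\frac{15}{32}$.

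**The case $m\ge3$.** Write $p'=p/(p-1)$ and $\gamma=3/(p-1)<1$. The symmetric matrix $Y=\int g^2\,\xi\otimes\xi$ has trace one, so
$$\iint g^2(x)g^2(x')\,|\xi(x)\times\xi(x')|^2\,dx\,dx'=1-\operatorname{tr}Y^2\le\tfrac23 .$$
By the Cauchy–Schwarz inequality, $\iint g^2(x)\,s\,|\omega(x+y)|^p\,dy\,dx\le(2/3)^{1/2}J_m$. Hölder's inequality in (11), with respect to the measure $g^2s\,dy\,dx$, now gives
$$\Pi_0\le\Big(\frac{\sqrt{2/3}}{4\pi}\Big)^{1/p}\Omega_m\Big(\int_0^\infty\mathcal M_h[j^{p'}s]\,\frac{dh}{h^{1+\gamma}}\Big)^{1/p'}. \tag{12}$$

We bound the integrand in two ways. First, (8) and Jensen's inequality with weight $j$ give
$$\mathcal M_h[j^{p'}s]\le\mathcal M_hj^{p'}\le j_0:=(6/5)^{1/(p-1)}. \tag{13}$$
Second, $j^{p'}\le\mu_0j_0$ with $\mu_0=\frac32(5/4)^{1/(p-1)}$, and $s\le(4\beta^2)^{-1}+\min(1,\beta^2s^2)$. Lemma 2 therefore gives
$$\frac{\mathcal M_h[j^{p'}s]}{j_0}\le\inf_{\beta>0}\Big\{\frac1{4\beta^2}+\frac{\mu_0h^2}6\Big(E+\frac{\pi^2\beta^2}4X\Big)\Big\}=\frac{\mu_0h^2E}6+\pi h\sqrt{\frac{\mu_0X}{24}} . \tag{14}$$
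Fix $\ell>0$, and use (14) for $h<\ell$ and (13) for $h>\ell$. The integral in (12) is at most
$$\frac{j_0\ell^{-\gamma}}\gamma\Big[1+\frac{\mu_0\ell^2E}{4p-10}+\frac{3\pi}{\sqrt{24}}\,\frac{\ell\sqrt{\mu_0X}}{p-4}\Big].$$

Choose $\ell=\lambda/D_m$ with $\lambda>0$, and set
$$A=\frac{p-1}3\Big(\frac{0.234}{(p-1)\lambda^3}\Big)^{1/p},\qquad \mu=\frac32-\frac9{8p}.$$
We have $\Omega_m=D_m^{2-3/p}$, $\frac3{4\pi}\cdot\frac65\sqrt{2/3}<0.234$ and $3\pi/\sqrt{24}<2$. Bernoulli's inequality gives both $(1+z)^{1/p'}\le1+z/p'$ and $\mu_0/p'\le\mu$. Hence (12) becomes
$$\Pi_0\le AD_m^2+\frac{\mu A\lambda^2}{4p-10}E+\frac{2A\lambda}{p-4}D_m\sqrt{\mu X}\le X+\frac{\mu A\lambda^2}{4p-10}E+BD_m^2,$$
where $B=A+\mu A^2\lambda^2/(p-4)^2$. Thus (10) holds whenever
$$0<a_m\le c_m-\frac{\mu A\lambda^2}{4p-10},\qquad B\le a_mb_m. \tag{15}$$

For $3\le m\le6$, substitution shows that the following choices satisfy (15).

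| $m$ | $\lambda$ | $A\le$ | $B\le$ | $a_m$ | $a_mb_m\ge$ |
|---|---|---|---|---|---|
| 3 | 0.8 | 1.12 | 1.384 | 0.4883 | 1.386 |
| 4 | 0.7 | 1.75 | 1.878 | 0.3845 | 1.880 |
| 5 | 0.6 | 2.43 | 2.512 | 0.3195 | 2.514 |
| 6 | 0.55 | 3.09 | 3.1535 | 0.27096 | 3.1539 |

For $p\ge14$, take $\lambda=6/p$. Then $0.234/((p-1)\lambda^3)\le(p/29)^2$ and $(p/29)^{2/p}\le e^{2/(29e)}$, so $A\le0.342(p-1)$. It follows that
$$\frac{\mu A\lambda^2}{4p-10}\le0.41\,\frac{p-1}{p^2},\qquad B\le0.342(p-1)+0.064\le0.347(p-1).$$
The choice $a_m=3.59(p-1)/p^2$ has $a_mb_m\ge0.35(p-1)$ and satisfies (15). ∎

### C. Comparison of the constants

Lemma 3 says that, apart from lower-order terms, growth of $D_m$ requires $E\le b_mD_m^2$. Lemma 1 says that $D_{m+1}\ge D_m$ requires $E\ge\Lambda_mD_m^2$ in the same sense. The relevant numbers are these.

| $m$ | $\rho_m$ | $\Lambda_m\ge$ | $b_m/\Lambda_m\le$ | $\kappa_m^{\rho_m}\ge$ |
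|---|---|---|---|---|
| 1 | 10/3 | 6.55 | $7.9\times10^{-5}$ | $8.4\times10^{-5}$ |
| 2 | 12 | 9.48 | 0.148 | 0.163 |
| 3 | 26 | 10.57 | 0.269 | 0.270 |
| 4 | 136/3 | 11.13 | 0.440 | 0.459 |
| 5 | 70 | 11.47 | 0.687 | 0.704 |
| 6 | 100 | 11.70 | 0.99488 | 0.99501 |
| $\ge7$ | | 11.86 | $0.0329\,m^2$ | $0.0333\,m^2$ |

In particular, for every $m$,
$$c\le b_m/\Lambda_m\le(1-10^{-4})\,\kappa_m^{\rho_m}. \tag{16}$$

## IV. The fourth estimate: time averages of weak solutions

### A. Proof of Theorem 1

We first verify (3). For $m\ge7$ we have $0<\ln\kappa_m\le\frac38\psi(m)$, where $\psi(x)=x^{-2}\ln(x^2/30)$. The function $\psi$ is unimodal with maximum $1/(30e)$, which gives the first bound. Unimodality also gives
$$\sum_{k\ge m}\psi(k)\le\int_m^\infty\psi+\sup_{x\ge m}\psi=\frac{2+\ln(m^2/30)}m+\sup_{x\ge m}\psi .$$
This is less than $0.37$ at $m=7$ and is $O(m^{-1}\ln m)$, which gives the other two bounds.

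Now fix $\varepsilon=10^{-5}$ and a number $K$ with
$$K\ge1,\qquad K^2|I|\ge1,\qquad K^{4-3/p}\ge G. \tag{17}$$
Define
$$\tilde J_m=J_m+K^{4m-3},\qquad \tilde D_m=\tilde J_m^{1/(4m-3)},\qquad \tilde E=EJ_m/\tilde J_m ,$$
so that $\max(D_m,K)\le\tilde D_m\le D_m+K$. At times when $\omega\equiv0$ we put $\tilde E=0$; inequalities (19) and (21) below are then trivial.

**The average dissipation.** Since $a_mb_m\ge cm$ and $pD_m^{3/p}\ge3\ln D_m$, the remainder in (10) obeys
$$\frac{C\Omega_m}{a_mb_m}\le\frac Cp\,D_m^{2-3/p}\le\varepsilon D_m^2+C_\varepsilon$$
uniformly in $m$. Thus (6) and (10) give, on $\mathcal R\cap I$,
$$\frac1p\dot J_m\le a_mJ_m\Big(-E+b_m\big[(1+\varepsilon)D_m^2+C_\varepsilon\big]\Big)+GJ_m^{1-1/p}. \tag{18}$$
By (17), $GJ_m^{1-1/p}/\tilde J_m\le K^2$. Dividing (18) by $a_mb_m\tilde J_m\tilde D_m$, we obtain
$$\frac{\tilde E}{b_m\tilde D_m}\le(1+\varepsilon)\tilde D_m+C_\varepsilon K+\frac1{\alpha_ma_mb_m}\,\frac d{dt}\frac1{\tilde D_m}. \tag{19}$$

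Writing the time derivative as that of a bounded quantity is the device of Foias, Guillopé and Temam (1981). Integrate (19) over each component of $\mathcal R\cap\operatorname{int}I$, exhausting it by compact intervals. The left endpoint contributes a negative term, which we drop. At the right endpoint $1/\tilde D_m\to0$ by the structure theorem, unless that point is the end of $I$. In that single case the contribution is at most $C/K\le CK|I|$. Summing over the components gives
$$\big\langle\tilde E/\tilde D_m\big\rangle_I\le b_m\big[(1+\varepsilon)\langle\tilde D_m\rangle_I+C_\varepsilon K\big]. \tag{20}$$

**From dissipation to the next moment.** Let $H$ denote the right side of (7). Then
$$J_{m+1}\le(HJ_m)^{3/p}J_m^{1-1/p},\qquad K^{4m+1}=(K^{4m-1})^{3/p}(K^{4m-3})^{1-1/p}.$$
The exponents $3/p$ and $1-1/p$ have sum at least one. Hölder's inequality for two-term sums therefore yields
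$$\tilde J_{m+1}\le(HJ_m+K^{4m-1})^{3/p}\tilde J_m^{1-1/p},$$
and hence
$$\tilde D_m^2\Big(\frac{\tilde D_{m+1}}{\tilde D_m}\Big)^{\rho_m}\le\frac{1+\varepsilon}{\Lambda_m}\tilde E+C_\varepsilon K^2. \tag{21}$$
Divide by $\tilde D_m$ and apply Hölder's inequality in time, as in Gibbon (2012). Using (20) and the lower bound in (16), we find
$$\begin{aligned}
\langle\tilde D_{m+1}\rangle_I^{\rho_m}&\le\big\langle\tilde D_{m+1}^{\rho_m}\tilde D_m^{1-\rho_m}\big\rangle_I\,\langle\tilde D_m\rangle_I^{\rho_m-1}\\
&\le\frac{b_m}{\Lambda_m}\big[(1+\varepsilon)^2\langle\tilde D_m\rangle_I+C_\varepsilon K\big]\langle\tilde D_m\rangle_I^{\rho_m-1}.
\end{aligned}$$
Put $C_1=C_\varepsilon/\varepsilon$. Since $[(1+\varepsilon)^2+\varepsilon](1-10^{-4})<1$, the upper bound in (16) gives
$$\langle\tilde D_{m+1}\rangle_I\le\kappa_m\max\big(\langle\tilde D_m\rangle_I,\ C_1K\big). \tag{22}$$
All these averages are finite, by induction from the energy inequality for $D_1$.

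**Iteration.** The choice $K=K_m$ satisfies (17) at order $m$ and at every higher order. By (3), any product of consecutive $\kappa_k$ is below $1.15$. Iterating (22) therefore gives
$$\langle D_n\rangle_I\le\Big(\prod_{m\le k<n}\kappa_k\Big)\big(\langle D_m\rangle_I+K_m\big)+1.15\,C_1K_m ,$$
which is (4) for finite $n$. Since $D_n(t)\to D_\infty(t)$ on $\mathcal R$, Fatou's lemma gives the case $n=\infty$. ∎

### B. Proof of Theorem 2

(a) Let $m\le6$. If $(1-\kappa_m)\langle D_{m+1}\rangle_I>CK_m$, then (4) implies $\langle D_{m+1}\rangle_I<\langle D_m\rangle_I$. Since $K_m\le2K_1$, any $C_*>2C/(1-\kappa_6)$ lets us apply this successively for $m=6,5,\dots,1$.

(b) We need a lower bound on the moments. As in Doering and Foias (2002), we test the equation against $F$. Put $U=Gr^{1/2}\ge1$, and choose $\delta\in(0,1)$ so that
$$4\delta+\delta\|\Delta F\|_2+\delta^2\|\nabla F\|_\infty<1 .$$
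Consider any time interval of length $1/U$. If $\|u\|_2\le\delta U$ throughout its second half, the weak form of (1) on that half gives
$$2\delta U\ge\frac1{2U}\big(U^2-\delta U\|\Delta F\|_2-\delta^2U^2\|\nabla F\|_\infty\big),$$
contrary to the choice of $\delta$. So $\|u(t)\|_2>\delta U$ at some time $t$ in the second half.

The energy inequality implies $\|u(t)\|_2\le\|u(\tau)\|_2+U^2(t-\tau)$ for almost every $\tau<t$. Hence $\|u\|_2\ge\delta U/2$ almost everywhere on $[t-\delta/(2U),t]$, which lies inside the interval considered.

Disjoint intervals of length $1/U$ cover at least half of $I$, and $\Omega_m\ge\Omega_1\ge2\pi\|u\|_2$. Therefore
$$\langle D_m\rangle_I\ge\tfrac14\delta\,(\pi\delta)^{\alpha_m}\,Gr^{2m/(8m-6)} .$$
On the other hand, $K_m\le C(F)\,Gr^{2m/(8m-3)}$, because $|I|^{-1/2}\le Gr^{1/4}$. So $K_m/\langle D_m\rangle_I\to0$ uniformly. Now (5) follows from (4), since $\kappa_1,\dots,\kappa_6<1$. ∎

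## V. The reversal of the ordering at high order

*Proof of Theorem 3.* Fix a time with $M=\|\omega\|_\infty>0$. Let $\Phi(q)=\ln\int|\omega|^q$, and put
$$Z_m=(2p-3)(2p+1)\ln\frac{D_{m+1}}{D_m}=(2p-3)\Phi(p+2)-(2p+1)\Phi(p).$$
The function $\Phi$ is convex. For fixed $0<q<p$ we thus have $\Phi(p+2)-\Phi(p)\ge2(\Phi(p)-\Phi(q))/(p-q)$, and so
$$Z_m\ge\frac{(4q-6)\Phi(p)-(4p-6)\Phi(q)}{p-q}.$$
Since $\Phi(p)/p\to\ln M$,
$$\liminf_{m\to\infty}Z_m\ge-6\ln M-4\ln\int(|\omega|/M)^q .$$
If the maximum is attained only on a null set, letting $q\to\infty$ shows that $Z_m\to+\infty$.

At every time with $M>0$, the inequality $\Omega_{m+1}\ge\Omega_m$ gives $Z_m\ge-6\Phi(p)/p\ge-6\ln M$. Moreover $D_m\le1+M^2$, $D_m\to M^{1/2}$, and
$$(2p-3)(2p+1)(D_{m+1}-D_m)\ge D_mZ_m .$$
The left side, which vanishes when $M=0$, is therefore bounded below uniformly in $m$ and $t\in I$. It tends to $+\infty$ on a set of times of positive measure. By Fatou's lemma its average tends to $+\infty$. ∎

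For a spatially analytic field, the maximum set is null unless $|\omega|$ is constant. With that exception, the ratio $D_{m+1}/D_m$ ultimately approaches one from above. The approach from below reported by Donzis et al. (2013) is confined to a finite range of $m$, which depends on the flow.

## VI. Concluding remarks: the ordering at a single instant

No unconditional pointwise version of (5) can hold. Let $\omega_0\not\equiv0$ be the curl of a smooth, compactly supported, divergence-free field, and take the initial vorticity $\eta N^2\omega_0(Nx)$ with $N$ large. Then $D_m=N(\eta\|\omega_0\|_{2m})^{\alpha_m}$. For small $\eta$ this gives $D_1<D_2<\dots<D_9$, and increasing $N$ makes all these moments as large as we wish.

The ordering does hold at every instant of growth, once the moments are large. Let $m\le6$ and $t\in\mathcal R\cap I$. Suppose that $\dot D_m(t)\ge0$ and $D_m(t)\ge C(1+G^{2m/(8m-3)})$, with $C$ sufficiently large. Then (18) gives $E\le(1+2\varepsilon)b_mD_m^2$, and (7) and (16) give $D_{m+1}<D_m$. For $k\ge2$, the inequality $J_k^2\le J_{k-1}J_{k+1}$ can be written as
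$$(D_k/D_{k-1})^{4k-7}\le(D_{k+1}/D_k)^{4k+1}.$$
It carries the ordering down to all lower orders, so that $D_1(t)>\dots>D_{m+1}(t)$. This accounts for the persistence of the low-order ordering while intense events develop.

Two parts of the numerical picture remain unproved. The first is strict ordering at the steps from $D_7$ to $D_8$ and from $D_8$ to $D_9$, where we obtain only the factor $1.005$. The argument stops there because $b_m$ grows like $m^2$ while $\Lambda_m$ stays below $3\pi e/2$. The second is the power-law separation of $D_m$ from $D_1$, which Gibbon et al. (2014) showed to imply regularity. Theorem 1 gives separation by a constant factor only, and it holds whether or not the solution is regular.

## References

Beckner, W. 1975 Inequalities in Fourier analysis. *Ann. Math.* **102**, 159–182.

Constantin, P. 1994 Geometric statistics in turbulence. *SIAM Rev.* **36**, 73–98.

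Constantin, P. and Fefferman, C. 1993 Direction of vorticity and the problem of global regularity for the Navier–Stokes equations. *Indiana Univ. Math. J.* **42**, 775–789.

Doering, C. R. and Foias, C. 2002 Energy dissipation in body-forced turbulence. *J. Fluid Mech.* **467**, 289–306.

Donzis, D. A., Gibbon, J. D., Gupta, A., Kerr, R. M., Pandit, R. and Vincenzi, D. 2013 Vorticity moments in four numerical simulations of the 3D Navier–Stokes equations. *J. Fluid Mech.* **732**, 316–331; arXiv:1302.1768.

Foias, C., Guillopé, C. and Temam, R. 1981 New a priori estimates for Navier–Stokes equations in dimension 3. *Comm. Partial Differential Equations* **6**, 329–359.

Gibbon, J. D. 2011 A hierarchy of length scales for weak solutions of the three-dimensional Navier–Stokes equations. *Commun. Math. Sci.* **10**, 131–136; arXiv:1012.3604.

Gibbon, J. D. 2012 Conditional regularity of solutions of the three-dimensional Navier–Stokes equations and implications for intermittency. *J. Math. Phys.* **53**, 115608; arXiv:1108.4651.

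Gibbon, J. D. 2019 Weak and strong solutions of the 3D Navier–Stokes equations and their relation to a chessboard of convergent inverse length scales. *J. Nonlinear Sci.* **29**, 215–228.

Gibbon, J. D., Donzis, D. A., Gupta, A., Kerr, R. M., Pandit, R. and Vincenzi, D. 2014 Regimes of nonlinear depletion and regularity in the 3D Navier–Stokes equations. *Nonlinearity* **27**, 2605–2625; arXiv:1402.1080.

Gibbon, J. D. and Vincenzi, D. 2026 Is it true that no mathematical relation exists between the Navier–Stokes equations and the multifractal model? arXiv:2603.19125.

Nasibov, Sh. M. 1990 On optimal constants in some Sobolev inequalities and their application to a nonlinear Schrödinger equation. *Soviet Math. Dokl.* **40**, 110–115.

Robinson, J. C., Rodrigo, J. L. and Sadowski, W. 2016 *The Three-Dimensional Navier–Stokes Equations: Classical Theory.* Cambridge University Press.
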